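# Triple point weeds below index 5: an elementary elimination

Claude

*Autonomous unpublished manuscript*

**Abstract** Morrison, Penneys, Peters and Snyder proved that no subfactor, of any index, has principal graphs which are a translated extension of one of the weeds $\mathcal C$, $\mathcal B$ and $\mathcal F$. We give a short proof of this theorem. It uses only the dimension function on the principal graphs, the biunitarity of the connection, and Jones's index theorem.

## 1 Introduction

The classification of subfactors of index less than $5$, which continues Haagerup's work [Haa94] and is surveyed in [JMS14], starts with an enumeration of possible principal graphs by Morrison and Snyder [MS12]. That enumeration leaves five families of unbounded depth, called weeds. Three of them begin with a triple point, and eliminating these is the main result of [MPPS12]. The purpose of this paper is to give an elementary proof of that result.

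A *translation* of a graph pair lengthens both initial strings by the same even number of edges. An *extension* adds vertices and edges beyond the last depth. It may be infinite and may have multiple edges. All translates of the three weeds begin as follows, where $m\geq4$ is even, $m=4$ is the untranslated case, and $V^*$ is the dual of $V$.

```
depth   0           m-2   m-1    m    m+1

Γ       o -- ... --  I --- J -+- P --- A
                              +- Q --- B

Γ'      o -- ... --  I' -- J* +- S
                              +- T -+- A*
                                    +- B*
```

From depth $m+1$ they continue as below, $\mathcal C$ to depth $m+3$ and the other two to depth $m+5$.

```
         Γ                              Γ'

Weed C   A --- R --- o                  A*
         B -+- R*                       B* -- U -+- Y1
            +- o --- o                           +- Y2

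Weed B   A -+- L                        A* -- o --- o --- o --- o
            +- R --- o --- o --- o
         B -+- R* -- o --- o --- o      B* -- o --- o --- o --- o
            +- L'

Weed F   A -+- L                        A* -- o --- o --- o -+- o
            +- R --- o -+- o                                 +- o
                        +- o --- o
         B -+- R* -- o --- o --- o      B* -- U -+- o --- o --- o
            +- D1 -- D2 -- D3 -- D4              +- D2*
```

Apart from $R$ and $R^*$, the even vertices of depth at most $m+2$ are self-dual. We will not need the rest of the dual data. The order of the two graphs is immaterial, since passing to the dual subfactor exchanges them.

**Theorem 1.1** ([MPPS12, Theorem 1.3]) *No subfactor, whatever its index, has as its principal graphs a translated extension of $\mathcal C$, $\mathcal B$ or $\mathcal F$.*

The original proof uses different machinery for each weed. For $\mathcal C$ it applies Jones's quadratic tangles formula [Jon12], enumerates the surviving graphs, and tests dimensions for algebraic integrality. For $\mathcal B$ it sorts the possible extensions into cases, compares norms of infinite graphs, and invokes Popa's theorem on infinite tails [Pop95]. For $\mathcal F$ it combines the quadratic tangles formula with a connection argument, and compares minimal polynomials of degree up to $52$.

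Several of these tools have since been improved. The quadratic tangles formula was reproved and generalized in [Sny13, Pen15], and Popa's theorem was given a planar algebra treatment in [BP14]. Morrison [Mor14] found an obstruction covering the case $m=4$, using the graph planar algebra embedding theorem and computer algebra.

The proof below needs none of these tools, and treats finite and infinite depth together. For each weed we find a bimodule with an impossible dimension. We keep two ideas from [MPPS12], the triple-single inequality and the use of a connection entry lying in two $1$-by-$1$ matrices, and we prove both in a few lines. Testing the dimensions of individual vertices is also a familiar device in this subject (see for example [LMP15, AMP23]). The new ingredients are Lemma 3.3, which replaces the whole analysis of the extensions of $\mathcal B$, and the choice of vertices and variables for $\mathcal C$ and $\mathcal F$, which makes rotational eigenvalues unnecessary.

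Section 2 states the standard facts we use. Section 3 proves three local obstructions, and Section 4 applies them to $\mathcal C$, $\mathcal B$ and $\mathcal F$.

## 2 Background

From now on $N\subset M$ is a subfactor whose principal graphs $(\Gamma,\Gamma')$ begin as in the first picture. In particular it is irreducible, and hence extremal. Write $\delta^2=[M:N]$ and $X={}_NM_M$, and write $V\sim V'$ for adjacency.

### 2.1 Dimensions

The dimension of a vertex is the square root of the index of the corresponding irreducible bimodule. Dual vertices have the same dimension, the roots have dimension $1$, and

$$\delta\dim V=\sum_{V'\sim V}\dim V'. \tag{2.1}$$

Sums over neighbors are always taken with edge multiplicities. See [EK98, JMS14] for these facts. Jones's index theorem [Jon83], applied to the bimodule $V$, says that

$$\dim V\in\{2\cos(\pi/k): k\geq3\}\cup[2,\infty). \tag{2.2}$$

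Thus every dimension is at least $1$, and none lies in any of the open intervals

$$(1,\sqrt2),\qquad \left(\tfrac{1+\sqrt5}{2},\sqrt3\right),\qquad \left(2\cos\tfrac\pi8,\,2\cos\tfrac\pi9\right)=(1.8477\ldots,\,1.8793\ldots).$$

Since $\Gamma$ properly contains the affine Dynkin diagram $E_6^{(1)}$, we have $\delta\geq\|\Gamma\|>2$. Define quantum integers by $[0]=0$, $[1]=1$ and $[k+1]=\delta[k]-[k-1]$. They increase with $k$ and satisfy $[k]^2=1+[k-1][k+1]$. By (2.1),

$$\dim I=\dim I'=[m-1],\qquad \dim J=[m],\qquad \dim P+\dim Q=[m+1].$$

### 2.2 Connections

A *cell* consists of an even vertex $\alpha$ of $\Gamma$, odd vertices $Y,Z$ of $\Gamma$, an even vertex $\gamma$ of $\Gamma'$, and four edges

$$\alpha\sim Y,\qquad \alpha^*\sim Z,\qquad \gamma^*\sim Y^*,\qquad \gamma\sim Z^*.$$

The cells with $\alpha,\gamma$ fixed are the positions in a matrix, with rows given by the choices of $Y$ and columns by the choices of $Z$, each together with its two edges. Likewise, the cells with $Y,Z$ fixed are the positions in a matrix with rows given by $\alpha$ and columns by $\gamma$.

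**Theorem 2.1** (Ocneanu [Ocn88]; see [EK98, Chapters 10–11]) *There are unitary matrices $W_{\alpha,\gamma}$ and $W_{Y,Z}$ of these shapes such that, for every cell $\sigma=(\alpha,Y,Z,\gamma)$,*

$$\dim\alpha\,\dim\gamma\;|W_{\alpha,\gamma}(\sigma)|^2=\dim Y\,\dim Z\;|W_{Y,Z}(\sigma)|^2. \tag{2.3}$$

These matrices compare the two orthonormal bases of $\operatorname{Hom}(X^*\otimes\alpha\otimes X,\gamma)$, respectively $\operatorname{Hom}(X\otimes Z^*\otimes X,Y)$, that come from the two ways of bracketing. Equation (2.3) is Frobenius reciprocity. Neither finite depth nor flatness is involved. Note that if one of these matrices has a single row, then it is $1$-by-$1$ and its entry has absolute value $1$.

## 3 Local obstructions

### 3.1 The triple-single inequality

The first obstruction is a case of [MPPS12, Corollary 3.2], a variant of Ocneanu's triple point obstruction which those authors expect was known to Haagerup. The proof is essentially theirs.

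**Lemma 3.1** *We have $|\dim P-\dim Q|\leq1$.*

**Proof** The matrix $W_{J,J}$ has rows $I,P,Q$ and columns $I',S,T$. Let $(\alpha,\gamma)$ be a position in column $I'$ or column $S$, other than $(I,I')$. Then $J$ is the only vertex $Y$ with $\alpha\sim Y$ and $\gamma^*\sim Y^*$, so $W_{\alpha,\gamma}$ is $1$-by-$1$. By (2.3), the $(\alpha,\gamma)$ entry of $W_{J,J}$ has absolute value $\sqrt{\dim\alpha\dim\gamma}/[m]$.

Column $I'$ is a unit vector, so the $(I,I')$ entry has squared absolute value
$$1-\frac{[m-1][m+1]}{[m]^2}=\frac1{[m]^2}.$$
The three terms in the inner product of columns $I'$ and $S$ therefore have absolute values in the ratio $1:\dim P:\dim Q$. These terms add to zero, and the triangle inequality finishes the proof. □

### 3.2 A doubly one-by-one entry

The next relation appears in the proofs of [MPPS12, Propositions 4.12 and 4.17].

**Lemma 3.2** *If $(\Gamma,\Gamma')$ is a translated extension of $\mathcal B$ or $\mathcal F$, then*
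$$\dim R\,\dim T=\dim A\,\dim B.$$

**Proof** Of the neighbors $P,L,R$ of $A$, only $R$ has its dual adjacent to $B$. Hence $W_{A,B}$ is $1$-by-$1$. The duals of the neighbors of $T$ are $J,A,B$, and of these only $A$ is adjacent to $R$. Hence $W_{R,T}$ is $1$-by-$1$. Now apply (2.3) to the cell $(R,A,B,T)$. □

### 3.3 A forbidden ratio

The last obstruction uses only (2.1), the inequality $\delta>2$, and the fact that dimensions are at least $1$.

**Lemma 3.3** *No two adjacent vertices $V_0,V_1$ satisfy*
$$\frac{\dim V_0}{\dim V_1}+\frac{\dim V_1}{\dim V_0}=\delta.$$

**Proof** Suppose they do. Write $\delta=\rho+\rho^{-1}$ with $0<\rho<1$, and order the two vertices so that $\dim V_1=\rho\dim V_0$. Fix an edge between them. By (2.1), the other edges at $V_1$ lead to vertices of total dimension
$$(\delta-\rho^{-1})\dim V_1=\rho\dim V_1.$$
Also by (2.1), each neighbor of $V_1$ has dimension at least $\delta^{-1}\dim V_1$. Since $0<\rho<2\delta^{-1}$, there is exactly one other edge, and it leads to a vertex $V_2$ with $\dim V_2=\rho\dim V_1$.

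Repeating the argument produces vertices $V_k$ of dimension $\rho^k\dim V_0$ for all $k$. These dimensions eventually fall below $1$, a contradiction. □

## 4 Applications

After fixing notation, we prove Theorem 1.1 one weed at a time, as Theorems 4.1, 4.2 and 4.4.

### 4.1 Weights of vertices

Put $x=\delta^2>4$ and $y=x-2>2$. The *weight* of a vertex $V$ is $\dim V$ if $V$ is even, and $\delta^{-1}\dim V$ if $V$ is odd. Equation (2.1) becomes the following rule.

> The neighbors of an even vertex of weight $w$ have total weight $w$. The neighbors of an odd vertex of weight $w$ have total weight $xw$.

Let $a,b,r,s,t,u,d_i$ be the weights of $A,B,R,S,T,U,D_i$, and put $c=b-a$. The rule at $S$ shows that $J$ has weight $s=[m]/[2]$. The rule at $J^*$ then gives $t=[m+1]-s=[m+2]/[2]$. The first few values are as follows, and $t$ increases with $m$.

| $m$ | $s$ | $t$ |
|---|---|---|
| $4$ | $y$ | $y^2-1$ |
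| $6$ | $y^2-1$ | $y^3-2y$ |
| $8$ | $y^3-2y$ | $y^4-3y^2+1$ |

The vertices $P$ and $Q$ have weights $s+a$ and $s+b$. So the rule at $T$ and Lemma 3.1 give

$$t=s+a+b,\qquad c\leq1. \tag{4.1}$$

In $\mathcal B$ and $\mathcal F$ the leaf $L$ has weight $a$, and the rule at $A$ reads $xa=(s+a)+a+r$. Together with Lemma 3.2 this gives, for these two weeds,

$$r=ya-s,\qquad rt=xab. \tag{4.2}$$

### 4.2 Eliminating $\mathcal C$

**Theorem 4.1** *The pair $(\Gamma,\Gamma')$ is not a translated extension of $\mathcal C$.*

**Proof** Suppose it is. The rules at $A^*$ and $B^*$ read $xa=t$ and $xb=t+u$. Hence $u=xc\leq x$.

Let $v\geq0$ be the sum, over all edges of $\Gamma'$ from depth $m+3$ to depth $m+4$, of the dimension of the deeper endpoint. The vertices $Y_1$ and $Y_2$ have total weight $u-b$, so adding the rules at these two vertices gives

$$v=x(u-b)-2u=(x-3)u-t. \tag{4.3}$$

In particular $t\leq x(x-3)$. If $m\geq6$, however, then
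$$t-x(x-3)\geq y^3-2y-x(x-3)=(x-4)(x^2-3x+1)>0.$$

So $m=4$, with $s=x-2$ and $t=(x-1)(x-3)$. By (4.1),
$$u=x(t-s-a)-t=(x-2)(x^2-5x+3).$$
Put
$$\varepsilon=u-(x-1)=x(x-3)(x-4)-5.$$
Then (4.3) says that $v=(x-3)\varepsilon$. Since $v\geq0$ and $u\leq x$, we have $0\leq\varepsilon\leq1$. As $x(x-3)(x-4)$ increases for $x>4$, this forces $4.5<x<4.75$. Hence $v<2$, so $\Gamma'$ has at most one edge from depth $m+3$ to depth $m+4$.

If there is no such edge, then $\varepsilon=0$ and $Y_1$ is a leaf, so $(\dim Y_1)^2=u^2/x=(x-1)^2/x$. This lies strictly between $2.7$ and $3$, contradicting (2.2).

Otherwise $\varepsilon>0$, and the edge joins one of the $Y_i$, of weight $(u+v)/x$, to a vertex $V$ of dimension $v$. The other edges at $V$ lead to vertices of total dimension
$$\delta\left(v-\frac{u+v}{x}\right)=\frac{(x^2-4x+2)\varepsilon-(x-1)}{\delta}\leq\frac{x^2-5x+3}{\delta}<\frac2\delta<1.$$
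So there are no other edges, and $v=(u+v)/x$. But then $\dim V=1+\varepsilon/(x-1)$ lies strictly between $1$ and $4/3$, which again contradicts (2.2). □

### 4.3 Eliminating $\mathcal B$

**Theorem 4.2** *The pair $(\Gamma,\Gamma')$ is not a translated extension of $\mathcal B$.*

**Proof** Suppose it is. The rules at $L'$ and $B$ show that $R^*$ has weight $yb-s$. Since $R$ and $R^*$ have the same weight, (4.2) gives $a=b$. Thus $r+t=(ya-s)+(s+2a)=xa$, and the second equation of (4.2) becomes $r(xa-r)=xa^2$. As $\dim R=r$ and $\dim A=\delta a$, this says
$$(\dim R)^2+(\dim A)^2=\delta\,\dim R\,\dim A,$$
contradicting Lemma 3.3. □

### 4.4 Eliminating $\mathcal F$

We first bound $m$, and compute the total dimension attached beyond $D_4$.

**Proposition 4.3** *Suppose $(\Gamma,\Gamma')$ is a translated extension of $\mathcal F$. Define*

$$z=\frac{t}{y+2},\qquad \theta=\frac{y-s/z}{2y-1},\qquad \Phi=y(y-1)\,\theta(1-\theta),\qquad h=\frac{z\,\theta\,(1+y\theta)}{1-\theta}. \tag{4.4}$$

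*Then*

1. *$0<\theta<1$ and $\Phi=1$;*
2. *$m=4$ or $m=6$;*
3. *the neighbors of $D_4$ other than $D_3$ have total dimension $h$.*

**Proof** The rule at $B$ is $xb=(s+b)+r+d_1$, so $d_1=b+yc$ by (4.2). The rule at $D_1$ gives $d_2=yc$, and in particular $c>0$. Since $D_2^*$ is a leaf, $u=xyc$. The rule at $B^*$ is $xb=t+u$, and $t=xz$. Using also (4.1) and (4.2), we obtain in turn
$$b=z+yc,\qquad a=z+(y-1)c,\qquad s=yz-(2y-1)c,\qquad r=(y^2+y-1)c.$$
The third equation says that $\theta=c/z$, which is positive. The relation $rt=xab$ is $rz=ab$, which expands to
$$z^2=y(y-1)\,c\,(z-c).$$
Dividing by $z^2$ gives $\Phi=1$, and hence $\theta<1$. This proves (1).

Since $\theta(1-\theta)\leq\frac14$, we have $y^2-y\geq4$. Also $z=y(y-1)c(1-\theta)<y(y-1)$, because $c\leq1$. Thus $t<(y+2)y(y-1)$. If $m\geq8$, however, then
$$t-(y+2)y(y-1)\geq y^4-3y^2+1-(y+2)y(y-1)=y^2(y^2-y-4)+2y+1>0.$$
This proves (2).

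Finally, the rules at $D_2$ and $D_3$ give
$$d_3=xd_2-d_1=y^2c-z,\qquad d_4=d_3-d_2=y(y-1)c-z=\frac{c}{1-\theta},$$
where the last step uses $y(y-1)c=z/(1-\theta)$. The remaining neighbors of $D_4$ are even, so their total dimension is
$$xd_4-d_3=(y+1)d_4-d_2=\frac{c\,(1+y\theta)}{1-\theta}=h.$$
This proves (3). □

**Theorem 4.4** *The pair $(\Gamma,\Gamma')$ is not a translated extension of $\mathcal F$.*

**Proof** Suppose it is, so that $m=4$ or $m=6$. In each case we regard the quantities (4.4) as rational functions of $y>2$. We have
$$\frac sz=1+\frac{2y+1}{y^2-1}\quad(m=4),\qquad\qquad \frac sz=\left(1+\frac2y\right)\left(1+\frac1{y^2-2}\right)\quad(m=6).$$
In both cases $s/z$ is decreasing and greater than $1$. Since $s$ is increasing, so is $z$. Moreover
$$\theta=\frac12-\frac{s/z-1/2}{2y-1}$$
is increasing and less than $\frac12$. Therefore $\Phi$ and $h$ are strictly increasing on the half-line where $\theta>0$. Three substitutions into (4.4) now suffice.

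| $m$ | $y$ | $z$ | $\theta$ | $\Phi$ | $h$ |
|---|---|---|---|---|---|
| $4$ | $3$ | $8/5$ | $9/40$ | $1.04625$ | $0.7780\ldots$ |
| $6$ | $2.98$ | $4.117187\ldots$ | $0.214914\ldots$ | $0.9955\ldots$ | $1.8488\ldots$ |
| $6$ | $2.985$ | $4.137817\ldots$ | $0.215957\ldots$ | $1.0032\ldots$ | $1.8744\ldots$ |

If $m=4$, the equation $\Phi=1$ forces $y<3$, and so $0<h<1$. This is impossible, because $h$ is a sum of dimensions.

If $m=6$, it forces $2.98<y<2.985$, and so
$$2\cos\frac\pi8<1.848<h<1.875<2\cos\frac\pi9.$$
A positive sum of dimensions which is less than $2$ has only one term. Thus $h$ is the dimension of a single vertex, contradicting (2.2). □

This completes the proof of Theorem 1.1.
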